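\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\bi}{\mathbf i}
\newcommand{\cut}[1]{\|#1\|_\square}

\begin{document}
\title{\Large\bf Large deviations for dense random graph processes with interacting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{135mm}
{\bf Abstract.} We prove a sample path large deviation principle (LDP), at speed $n^2$ and in the cut metric, for Markov processes on $n$-vertex graphs in which one transition may rewire several pairs, at a rate depending on the whole graph. The class contains continuous-time flip processes, Glauber dynamics for exponential random graphs, switch chains and random greedy removal. The earlier path LDPs at this speed that we know of require independent edges. Our lower bound holds for every initial graphon if the dynamics can flip single edges or is a pure deletion or addition process. For arbitrary rules it holds for continuous and step graphons with values in $(0,1)$. Labelled graphons do not form a compact space, and we overcome this by adapting the time discretization and entropy estimates that Wu and Zhai devised for porous media equations without compact embeddings. As an application we obtain an LDP for the terminal graph of random triangle removal.

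\vspace{3mm}{\bf Keywords.} large deviation principle; graphon; flip process; skeleton equation; time discretization; triangle removal.
\end{minipage}
\end{center}

\section{Introduction}

Let $k\ge2$ and let $\cM$ be a finite set of \emph{moves}. A move inspects an ordered $k$-tuple of vertices. It is eligible if certain pairs among them are edges and certain other pairs are non-edges, and it then toggles some of these pairs. Our aim is a Freidlin--Wentzell type LDP, as $n\to\infty$, for the Markov process $(G^n_t)_{t\in[0,T]}$ on graphs with vertex set $[n]$ whose generator is
\begin{equation}\label{gen}
\mathcal L_nf(G)=n^{2-k}\sum_{m\in\cM}\sum_{\bi}c^n_m(G,\bi)\,
1_{\{m\text{ is eligible at }\bi\text{ in }G\}}\big(f(G^{m,\bi})-f(G)\big).
\end{equation}
Here $\bi$ runs over the $k$-tuples of distinct vertices, and $G^{m,\bi}$ is the result of the move. Moves are defined in Section \ref{S2}, and the assumptions on $c^n_m$ are given in Section \ref{S3}.

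The static theory of large deviations for dense graphs begins with the theorem of Chatterjee and Varadhan \cite{CV} on $G(n,p)$. It has been extended to exponential random graphs \cite{CD} and to inhomogeneous models; see, e.g., \cite{DS}.

For graph processes, laws of large numbers are available in considerable generality. Garbe, Hladk\'y, \v Sileikis and Skerman \cite{GHSS} showed that every flip process follows a deterministic trajectory of graphons with exponentially high probability, and \cite{APST} treats scaling limits of Metropolis chains. Much less is known about the exact cost of leaving the typical trajectory. Braunsteins, den Hollander and Mandjes \cite{BHM} proved a sample path LDP when the edges switch on and off independently. Bhamidi, Budhiraja and Ray \cite{BBR} studied rapidly switching independent edges. In \cite{BHM2} the deviations are driven by vertex types and occur at a slower speed. To the best of our knowledge, the LDP at speed $n^2$ has remained open for interacting edges. If a move changes several pairs at once, the law of the process is singular with respect to every dynamics with independent edges. The problem therefore cannot be reduced to \cite{BHM} by Varadhan's lemma.

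The following models are of the form \eqref{gen}.
\begin{itemize}
\item \emph{Flip processes} \cite{GHSS}, run in continuous time. The graph $F$ induced on a random $k$-tuple is replaced by $F'$ with probability $R_{F,F'}$. There is one move for each $R_{F,F'}>0$.
\item \emph{Glauber dynamics for exponential random graphs} \cite{BBS}, with arbitrary real parameters. Here $k=2$ and the rates are nonlinear functions of rooted subgraph densities.
\item \emph{Switch chains}, which replace the edges $12,34$ by $13,24$.
\item \emph{Random greedy $F$-removal}, which deletes the edges of a uniformly chosen copy of $F$ until none is left.
\end{itemize}
Triangle removal started from $K_n$ typically stops with $n^{3/2+o(1)}$ edges \cite{BFL}; see \cite{JK} for other graphs. Theorem \ref{T2} gives the exponential rate at which it stops with a positive fraction of all edges.

Our method comes from the work of Wu and Zhai \cite{WZ} on porous media equations with L\'evy noise, where the embeddings of the Gelfand triple are not compact. Building on \cite{CM}, they freeze the solution of the skeleton equation on a dyadic time grid. They control the resulting error uniformly by a cut-off and by the entropy of the Poisson control, so that compactness is needed only for finitely many vectors. We meet a similar obstacle. Graphons are compact only modulo relabelling, and a single relabelling has to serve for all times and for the collision of edges recorded in the flux. After the time discretization only finitely many graphons remain, and the regularity lemma applies to them simultaneously; see Subsection \ref{S51}.

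We also use several other known ideas. The union bound over vertex partitions is in the spirit of \cite{CV}, and the martingale construction of the limit is that of Lov\'asz and Szegedy \cite{LS}. Fluxes and perturbation into the interior are familiar from finite-dimensional jump processes \cite{DRW,PR}. Subsection \ref{S52} contains a tilted version of the law of large numbers in \cite{GHSS}.

The upper bound holds for all moves and all initial graphons. The lower bound needs an assumption, \textbf{(H3)} below. Remark \ref{R1} shows that it cannot simply be dropped, and says which case we leave open. For background on graph limits and on large deviations, see \cite{L} and \cite{DZ}.

Section \ref{S2} introduces graphons, moves and fluxes. Section \ref{S3} contains the hypotheses and the main results. In Section \ref{S4} we solve and approximate the skeleton equation. The LDP is proved in Section \ref{S5} and applied to removal processes in Section \ref{S6}.

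\section{Preliminaries}\label{S2}

\subsection{Notation}

Let $\cW$ be the set of graphons, that is, of symmetric measurable maps $W:[0,1]^2\to[0,1]$, identified if they agree a.e. The cut norm is
\[
\cut{W}=\sup_{S,S'}\Big|\int_{S\times S'}W\Big|\le\|W\|_1 .
\]
For a measure-preserving map $\tau$ of $[0,1]$, put $W^\tau(x,y)=W(\tau x,\tau y)$. We call $\tau$ a \emph{relabelling} if it is a bijection modulo null sets. For graphons, and for paths $[0,T]\to\cW$ that are continuous in the cut norm, set
\[
\delta_\square(W,U)=\inf_\tau\cut{W-U^\tau},\qquad
\delta_T(W,U)=\inf_\tau\sup_{t\le T}\cut{W_t-U_t^\tau},
\]
with infima over relabellings. The metric quotients are denoted by $\widetilde\cW$ and $\mathcal X_T$. Note that $\delta_T$ uses the same relabelling at all times.

For a finite partition $\cP$ of $[0,1]$, let $W_\cP$ be the average of $W$ over products of two parts. If $W=W_\cP$ for some $\cP$, then $W$ is a \emph{step graphon}. The \emph{dyadic intervals of level $\ell$} are the sets $((a-1)T2^{-\ell},aT2^{-\ell}]$, $1\le a\le 2^\ell$. Their endpoints are the \emph{grid times} of level $\ell$.

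Vertex $i\in[n]$ corresponds to the cell $C_i=((i-1)/n,i/n]$, and we write $C_\bi=C_{i_1}\times\dots\times C_{i_k}$. Let $\cA_n$ be the algebra generated by the cells, and $\cA_\infty$ the Borel $\sigma$-field. The graphon $W^G$ of a graph $G$ equals $1$ on $C_i\times C_j$ if $ij$ is an edge, and $0$ otherwise. We write $W^n_t=W^{G^n_t}$, and $\widehat W^n$ for the linear interpolation of $W^n$ between the times $jT/n$. Throughout, $K=k(k-1)$.

\subsection{Moves and the empirical flux}

A move $m$ consists of two disjoint sets $A_m,B_m$ of pairs from $[k]$ and of signs $\sigma_m(ab)\in\{-1,0,1\}$. The value $-1$ may occur only on $A_m$, and $+1$ only on $B_m$. The move is eligible at $\bi$ if $i_ai_b$ is an edge for all $ab\in A_m$ and a non-edge for all $ab\in B_m$. It deletes the pairs with sign $-1$ and adds those with sign $+1$. For $x\in[0,1]^k$ let
\[
p_m(W,x)=\prod_{ab\in A_m}W(x_a,x_b)\prod_{ab\in B_m}\big(1-W(x_a,x_b)\big).
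\]
If $x\in C_\bi$ and the vertices of $\bi$ are distinct, then $p_m(W^G,x)$ is the indicator of eligibility.

For bounded $f:[0,1]^2\to\mathbb R$ put
\[
D_mf(x)=\sum_{a<b}\sigma_m(ab)\big(f(x_a,x_b)+f(x_b,x_a)\big).
\]
For a family $q=(q_m)$ in $L^1([0,1]^k)$, define the symmetric kernel $\cD q$ by
\[
\langle\cD q,f\rangle=\sum_m\int q_mD_mf .
\]
With $\|q\|_1=\sum_m\|q_m\|_1$, we have $\|\cD q\|_1\le K\|q\|_1$.

We record each jump of \eqref{gen} together with its mark $(m,\bi)$. The \emph{empirical flux} $Q^n_m$ is the measure on $(0,T]\times[0,1]^k$ to which a jump with mark $(m,\bi)$ at time $t$ contributes $n^{-2}\delta_t\otimes\mathrm{Unif}(C_\bi)$. Every trajectory satisfies the balance equation
\begin{equation}\label{bal}
\langle W_t-W_s,f\rangle=\sum_m\int_{(s,t]\times[0,1]^k}D_mf\,dQ_m,\qquad s\le t,
\end{equation}
with $(W,Q)=(W^n,Q^n)$.

\subsection{Graph limits}

We use three standard facts.
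\begin{itemize}
\item[(G1)] The space $\widetilde\cW$ is compact \cite{LS}.
\item[(G2)] If $G_n$ has $n$ vertices and $\delta_\square(W^{G_n},U)\to0$, then the vertices can be renumbered so that $\cut{W^{G_n}-U}\to0$ \cite[Theorem 11.59]{L}.
\item[(G3)] If $\delta_\square(U,W)=0$, then $U^\alpha=W^\beta$ a.e.\ for some measure-preserving maps $\alpha,\beta$ of $[0,1]$ \cite[Corollary 10.35]{L}.
\end{itemize}

A \emph{rooted graph} is a graph $F$ on $[v]$, $v\ge k$, in which no two of the vertices $1,\dots,k$ are adjacent. Its rooted density is
\[
\rho_x(F,W)=\int\prod_{ab\in E(F)}W(x_a,x_b)\,dx_{k+1}\cdots dx_v,\qquad x\in[0,1]^k .
\]
The next two lemmas are forms of the counting lemma and of the weak regularity lemma of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{count}
For all Borel sets $S_1,\dots,S_k$,
\begin{equation}\label{cl}
\Big|\int_{S_1\times\dots\times S_k}\big(p_m(W,x)-p_m(U,x)\big)dx\Big|\le K\cut{W-U}.
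\end{equation}
If $\cut{W^j-W}\to0$, then $\rho_\cdot(F,W^j)\to\rho_\cdot(F,W)$ in $L^2$. Moreover, $\int\xi^jp_m(W^j)\to\int\xi p_m(W)$ whenever $\xi^j\to\xi$ in $L^1([0,1]^k)$.
\end{lemma}

\begin{proof}
Replace $W$ by $U$ one factor at a time. Fix all variables except the two in the replaced factor. The other factors then form a product $f(x_a)g(x_b)$ with $0\le f,g\le1$, so the error is at most $\cut{W-U}$. This proves \eqref{cl}. The last assertion follows, since $0\le p_m\le1$ and indicators of product sets span a dense subspace of $L^1$.

Expanding $\|\rho_\cdot(F,W^j)-\rho_\cdot(F,W)\|_2^2$ gives three integrals over the graph obtained by gluing two copies of $F$ along the roots. This graph is simple, so the same replacement argument shows that the three integrals have a common limit.
\end{proof}

\begin{lemma}\label{reg}
Let $n\le\infty$, let $W_1,\dots,W_s$ be $\cA_n\otimes\cA_n$-measurable graphons, and let $\cP$ be a finite $\cA_n$-measurable partition. For each $\ell\ge1$, one can split every part of $\cP$ into at most $4^{s\ell^2}$ sets in $\cA_n$ so that the new partition $\cP'$ satisfies $\cut{W_a-(W_a)_{\cP'}}\le1/\ell$ for all $a$.
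\end{lemma}

\begin{proof}
If the bound fails for the current partition, it fails on some $S\times S'$ with $S,S'\in\cA_n$. Refining by $S$ and $S'$ increases $\sum_a\|(W_a)_\cP\|_2^2$ by more than $\ell^{-2}$. This sum never exceeds $s$.
\end{proof}

\section{Hypotheses and main results}\label{S3}

We study \eqref{gen} under the following hypotheses.

\medskip\noindent\textbf{(H1)} There are rooted graphs $F_1,\dots,F_d$ and continuous functions $\psi_m:[0,1]^d\to(0,\infty)$ such that, with
\[
c_m(W,x)=\psi_m\big(\rho_x(F_1,W),\dots,\rho_x(F_d,W)\big),
\]
we have $\sup_{G,\bi}\sup_{x\in C_\bi}|c^n_m(G,\bi)-c_m(W^G,x)|\to0$.

\medskip\noindent\textbf{(H2)} The graphs $G^n_0$ are deterministic, and $\delta_\square(W^n_0,W^0)\to0$ for some $W^0\in\cW$.

\medskip\noindent\textbf{(H3)} One of the following holds.
\begin{itemize}
\item[(i)] \emph{Single edges can be flipped.} There are sets $\cM_+,\cM_-\subset\cM$ of moves whose only effect is to add, respectively to delete, the pair $12$, and
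\[
\sum_{m\in\cM_+}p_m(W,x)=1-W(x_1,x_2),\qquad\sum_{m\in\cM_-}p_m(W,x)=W(x_1,x_2)
\]
for all $W$ and $x$.
\item[(ii)] \emph{Pure deletion or pure addition.} All $B_m$ are empty, or all $A_m$ are empty.
\item[(iii)] \emph{Arbitrary moves.} The graphon $W^0$ is bounded away from $0$ and $1$, and it is a uniform limit of step graphons.
\end{itemize}

Put $\lambda_m=c_mp_m$, and fix $\Lambda\ge1$ such that $c_m$ and, for large $n$, $c^n_m$ take values in $[\Lambda^{-1},\Lambda]$. By Lemma \ref{count}, $W\mapsto c_m(W,\cdot)$ is continuous from the cut norm to $L^1$.

\begin{remark}
Consider the Gibbs weight $\exp(n^2\sum_j\beta_jt(H_j,G))$, where $t(H,G)$ is the homomorphism density. Adding an edge changes the exponent by
\[
\sum_j\beta_j\sum_e\rho_x(H_j-e,W^G)+O(1/n),
\]
where $e$ runs over the oriented edges of $H_j$ and its ends are the roots. So heat-bath and Metropolis dynamics satisfy \textbf{(H1)} and \textbf{(H3)}(i). A flip process satisfies (i) if $R_{F,F'}>0$ whenever $F$ and $F'$ differ exactly in the pair $12$. Removal processes satisfy (ii). Case (iii) covers every rule started from a quasirandom graph, or from a typical block model graph, with densities in $(0,1)$.
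\end{remark}

The rate function is defined through a skeleton equation. For $a,b\ge0$ let
\[
\Psi(a,b)=\sup_{h\in\mathbb R}\{ah-(e^h-1)b\}=a\log\frac ab-a+b ,
\]
so that $\Psi(0,b)=b$, and $\Psi(a,0)=\infty$ for $a>0$.

\begin{definition}
A pair $(W,q)$ is \emph{admissible} if $W_t\in\cW$ for all $t$, the functions $q_m\ge0$ are integrable on $[0,T]\times[0,1]^k$, and
\begin{equation}\label{skel}
W_t=W_0+\int_0^t\cD q_s\,ds,\qquad t\in[0,T].
\end{equation}
Its \emph{cost} is
\[
J(W,q)=\sum_m\int_0^T\!\!\int_{[0,1]^k}\Psi\big(q_m(t,x),\lambda_m(W_t,x)\big)\,dx\,dt .
\]
\end{definition}

Writing $q_m=g_m\lambda_m(W)$ turns \eqref{skel} into an equation with control $g$, and $J$ into the usual Poisson entropy $\sum_m\iint(g_m\log g_m-g_m+1)\lambda_m$.

\begin{definition}
A function $I$ from a metric space to $[0,\infty]$ is a \emph{good rate function} if its sublevel sets are compact. Random elements $X_n$ satisfy the \emph{LDP} with rate function $I$ if, for all closed $\mathcal C$ and open $\mathcal O$,
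\[
\limsup_n n^{-2}\log\PP(X_n\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad
\liminf_n n^{-2}\log\PP(X_n\in\mathcal O)\ge-\inf_{\mathcal O}I .
\]
\end{definition}

\begin{theorem}\label{T1}
Assume \textbf{(H1)} and \textbf{(H2)}. Then
\[
I(W)=\inf\big\{J(U,q):\ (U,q)\text{ admissible},\ \delta_T(U,W)=0,\ \delta_\square(U_0,W^0)=0\big\}
\]
is a good rate function on $\mathcal X_T$, and $\widehat W^n$ satisfies the upper bound for closed sets. If \textbf{(H3)} also holds, then $\widehat W^n$ satisfies the LDP on $\mathcal X_T$ with rate function $I$.
\end{theorem}

\begin{remark}\label{R1}
Some assumption like \textbf{(H3)} is necessary. Take the single move with $A=\{12,23\}$ and $B=\{13\}$ that adds $13$, let $T=1/2$, and start from the empty graph. The process never moves, but $W_t\equiv t$, $q\equiv1/2$ is admissible and has finite cost. We do not know whether the approximability by step graphons in (iii) can be removed.
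\end{remark}

Now let $F$ be a graph on $[k]$ with at least one edge. Consider the single move with $A=E(F)$, $B=\emptyset$ and $c\equiv1$ that deletes $E(F)$. The jump chain of \eqref{gen} is then random greedy $F$-removal. Let $G^n_\infty$ be its terminal graph. For each horizon $T$, put $I_T(V)=\inf\{I(W):\delta_\square(W_T,V)=0\}$.

\begin{theorem}\label{T2}
Assume \textbf{(H2)}. Then $W^{G^n_\infty}$ satisfies the LDP on $\widetilde\cW$ with the good rate function
\[
I_\infty(V)=\sup_{\varepsilon>0}\ \liminf_{T\to\infty,\,T\in\mathbb N}\ \inf\{I_T(U):\delta_\square(U,V)<\varepsilon\}.
\]
If $F=K_3$ and $G^n_0=K_n$, then $\kappa(\gamma)=\inf\{I_\infty(V):\int V\ge\gamma\}$ lies in $(0,\infty)$ for $0<\gamma\le1/2$. At every continuity point $\gamma\in(0,1/2)$ of the nondecreasing function $\kappa$,
\[
\PP\big(G^n_\infty\text{ has at least }\gamma n^2/2\text{ edges}\big)=e^{-(\kappa(\gamma)+o(1))n^2}.
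\]
\end{theorem}

\section{Well-posedness and approximation of the skeleton equation}\label{S4}

It is convenient to absorb $c_m$ into the control and to write $q_m=\varphi_mp_m(W)$, or briefly $q=\varphi p(W)$. Then
\begin{equation}\label{costphi}
J(W,\varphi p(W))=\sum_m\iint p_m(W_t,x)\,\Psi\big(\varphi_m(t,x),c_m(W_t,x)\big)\,dx\,dt .
\end{equation}

\begin{proposition}\label{wp}
Let $U\in\cW$ and let $0\le\varphi\le M$ be measurable. The equation
\[
W_t=U+\int_0^t\cD\big(\varphi_sp(W_s)\big)ds
\]
has a unique $\cW$-valued solution, denoted by $\Gamma(U,\varphi)$. If also $0\le\varphi'\le M$, then
\[
\sup_{t\le T}\|\Gamma(U,\varphi)_t-\Gamma(U,\varphi')_t\|_1\le C_M\int_0^T\|\varphi_s-\varphi'_s\|_1ds .
\]
\end{proposition}

\begin{proof}
Replace $p(W)$ by $p(\overline W)$, where $\overline W=(W\vee0)\wedge1$. The right-hand side becomes Lipschitz on the symmetric kernels in $L^1$. Picard iteration gives a unique solution, and Gronwall's lemma gives the estimate.

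For a.e.\ $(x,y)$, the map $t\mapsto W_t(x,y)$ is absolutely continuous. Each negative term in its derivative contains the factor $\overline W_t(x,y)$, and each positive term contains $1-\overline W_t(x,y)$. Hence $W_t(x,y)$ cannot leave $[0,1]$.
\end{proof}

We call $\varphi$ \emph{simple} if it is strictly positive and, for some $\ell$, constant on each product of a dyadic interval of level $\ell$ and a dyadic cube of side $2^{-\ell}$.

\begin{proposition}\label{dens}
Let $(W,q)$ be admissible with finite cost. Suppose that \textbf{(H3)} holds with $W_0$ in place of $W^0$. Then there are simple controls $\varphi^j$ such that $W^j=\Gamma(W_0,\varphi^j)$ converges to $W$ in $C([0,T];L^1)$ and
\[
\limsup_jJ\big(W^j,\varphi^jp(W^j)\big)\le J(W,q).
\]
\end{proposition}

\begin{proof}
A bounded control is the $L^1$-limit of uniformly bounded simple controls. By Proposition \ref{wp} and \eqref{costphi}, the paths and the costs then converge. So it suffices to approximate $(W,q)$, in the stated sense, by admissible pairs $(W^j,q^j)$ with
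\begin{equation}\label{bdd}
W^j_0=W_0,\qquad q^j\le M_j\,p(W^j)\quad\text{for some }M_j<\infty .
\end{equation}

Write $J=J_1+J_2+J_3$, where
\begin{gather*}
J_1=\sum_m\iint q_m\log q_m,\qquad J_2=\sum_m\iint q_m\log\frac1{p_m(W)},\\
J_3=\sum_m\iint\big(\lambda_m(W)-q_m-q_m\log c_m(W)\big).
\end{gather*}
The first two integrands are bounded below and the third is integrable, so all three terms are finite. The term $J_3$ is continuous under convergence of $q$ in $L^1$ and of $W$ in $C([0,T];L^1)$. So is $J_2$, along sequences for which the $p_m(W)$ have a common positive lower bound.

\medskip\noindent\textbf{Step 1. Cut-off, in case (ii).} Let $q^j_m=q_m1_{\{q_m\le jp_m(W)\}}$, and define $W^j$ by \eqref{skel}. Since $q_m=0$ a.e.\ on $\{p_m(W)=0\}$, we have $q^j\uparrow q$.

If all $B_m$ are empty, then $W_t\le W^j_t\le W_0$. If all $A_m$ are empty, these inequalities are reversed. In both cases $W^j_t\in\cW$ and $p_m(W^j)\ge p_m(W)$. Thus \eqref{bdd} holds and $J_2(W^j,q^j)\le J_2(W,q)$. The term $J_1$ converges by dominated convergence. This settles case (ii).

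\medskip\noindent\textbf{Step 2. Moving into the interior, in cases (i) and (iii).} Let $V\equiv1/2$ in case (i) and $V=W_0$ in case (iii). Choose $v>0$ with $v\le V\le1-v$, taking $v=1/2$ in case (i). For small $\eta>0$, the pair
\[
W^\eta=(1-\eta)W+\eta V,\qquad q^\eta=(1-\eta)q
\]
is admissible, and $\eta v\le W^\eta\le1-\eta v$. Since $p_m(W^\eta)\ge(1-\eta)^Kp_m(W)$, we have $\limsup_{\eta\to0}J(W^\eta,q^\eta)\le J(W,q)$.

\medskip\noindent\textbf{Step 3. Discretization.} Take increasing finite partitions $\cP_\ell$ that generate the Borel sets. In case (iii), choose them so that $\|W_0-(W_0)_{\cP_\ell}\|_\infty\to0$.

Let $q^{\eta,\ell}$ be the average of $q^\eta$ over products of a dyadic interval of level $\ell$ and $k$ parts of $\cP_\ell$. It is bounded, it converges to $q^\eta$ in $L^1$, and by Jensen's inequality it does not increase $J_1$. Since $\cD$ commutes with averaging, the path
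\[
Z^{\eta,\ell}_t=(W^\eta_0)_{\cP_\ell}+\int_0^t\cD q^{\eta,\ell}_s\,ds
\]
is the linear interpolation of $(W^\eta_t)_{\cP_\ell}$ between the grid times. Hence it takes values in $[\eta v,1-\eta v]$, it converges to $W^\eta$ in $C([0,T];L^1)$, and
\begin{equation}\label{zcost}
\limsup_\ell J(Z^{\eta,\ell},q^{\eta,\ell})\le J(W^\eta,q^\eta).
\end{equation}

\medskip\noindent\textbf{Step 4. Restoring the initial value.} In case (iii), use the path $Z^{\eta,\ell}+W_0-(W_0)_{\cP_\ell}$ with the same flux. It starts at $W_0$, and for large $\ell$ it takes values in $[\eta v/2,1-\eta v/2]$. So it satisfies \eqref{bdd} and \eqref{zcost}. Let $\ell\to\infty$ and then $\eta\to0$.

In case (i), choose $\ell$ so large that $Z=Z^{\eta,\ell}$ satisfies
\[
\sup_t\|Z_t-W^\eta_t\|_1\le\eta/2,\qquad J(Z,q^{\eta,\ell})\le J(W^\eta,q^\eta)+\eta .
\]
Then $\|Z_0-W_0\|_1\le\eta$. On $[0,\eta]$, follow the segment $Y_t=W_0+(t/\eta)(Z_0-W_0)$. It is produced by the fluxes
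\begin{align*}
q_m(t,x)&=\frac{(Z_0-W_0)^+(x_1,x_2)}{2\eta\,(1-Y_t(x_1,x_2))}\,p_m(Y_t,x),&&m\in\cM_+,\\
q_m(t,x)&=\frac{(Z_0-W_0)^-(x_1,x_2)}{2\eta\,Y_t(x_1,x_2)}\,p_m(Y_t,x),&&m\in\cM_-,
\end{align*}
and $q_m=0$ for the other moves.

Where $Z_0>W_0$ we have $1-Y_t\ge1-Z_0\ge\eta/2$, and where $Z_0<W_0$ we have $Y_t\ge\eta/2$. Thus $q\le\eta^{-2}p(Y)$. The total mass of this flux is at most $\eta/2$, so its cost is at most
\[
(\eta/2)\log(\Lambda\eta^{-2})+\Lambda|\cM|\eta .
\]
On $[\eta,T]$, follow $Z_{t-\eta}$. The resulting pair satisfies \eqref{bdd}. As $\eta\to0$, its path converges to $W$ and the upper limit of its cost is at most $J(W,q)$.
\end{proof}

\section{Large deviations---Proof of Theorem \ref{T1}}\label{S5}

A \emph{pair of order $n<\infty$} is a realization of $(W^n,Q^n)$. A \emph{pair of order $\infty$} is $(W,q\,dt\,dx)$ with $(W,q)$ admissible. Both satisfy \eqref{bal}. For a pair $(W,Q)$ and a bounded family $h=(h_m)$, put
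\[
\mathcal J_h(W,Q)=\sum_m\Big[\int h_m\,dQ_m-\iint(e^{h_m}-1)\lambda_m(W_t,x)\,dx\,dt\Big].
\]
Let $\cH_{r,n}$ consist of the families $h$ with values in $2^{-r}\mathbb Z\cap[-r,r]$ that have the following property. For some $\cA_n$-measurable partition with at most $r$ parts, each $h_m$ is constant on the products of a dyadic interval of level $r$ and $k$ parts. For a pair of order $n$, set
\[
J^{[r]}(W,Q)=\sup_{h\in\cH_{r,n}}\mathcal J_h(W,Q).
\]
This quantity increases with $r$. For admissible pairs it is at most $J$.

We first deduce the theorem from the following two statements, which are proved in Subsections \ref{S51} and \ref{S52}.

\begin{condition}\label{C}
(a) Let $(W^j,Q^j)$ be pairs of orders $n_j\le\infty$, where $n_j\to\infty$. Suppose that $\limsup_jJ^{[r]}(W^j,Q^j)\le L<\infty$ for every $r$. Then there are a subsequence, relabellings $\tau_j$ and an admissible pair $(W,q)$ such that
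\[
\sup_{t\le T}\cut{(W^j_t)^{\tau_j}-W_t}\to0,\qquad J(W,q)\le L .
\]

(b) Let $U=\Gamma(U_0,\varphi)$, where $\varphi$ is simple and $\delta_\square(U_0,W^0)=0$. Then, for every open $\mathcal O\subset\mathcal X_T$ containing $U$,
\[
\liminf_nn^{-2}\log\PP(\widehat W^n\in\mathcal O)\ge-J(U,\varphi p(U)).
\]
\end{condition}

\begin{proof}[Proof of Theorem \ref{T1}]
Applying (a) to admissible pairs shows that the sublevel sets of $I$ are compact and that the infimum defining $I$ is attained when finite.

\medskip\noindent\textbf{Upper bound.} For $h\in\cH_{r,n}$, the exponential martingale of the marked point process of jumps gives
\[
\mathbb E\exp\big(n^2\mathcal J_h(W^n,Q^n)\big)\le e^{\varepsilon_nn^2}.
\]
Here $\varepsilon_n\to0$ depends on $r$ but not on $h$. It accounts for the difference $c^n_m-c_m$ and for the cells with repeated vertices, whose total measure is at most $k^2/n$. Since $|\cH_{r,n}|\le C_rr^n$, Chebyshev's inequality yields
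\begin{equation}\label{union}
\limsup_nn^{-2}\log\PP\big(J^{[r]}(W^n,Q^n)>L\big)\le-L .
\end{equation}

Let $\mathcal C$ be closed and let $0\le L<\inf_{\mathcal C}I$. We claim that there is an $r$ such that, for all $n\ge r$, the event $\widehat W^n\in\mathcal C$ implies $J^{[r]}(W^n,Q^n)>L$.

Otherwise, for each $j$ there is a trajectory of order $n_j\ge j$ with $J^{[j]}\le L$ whose interpolation lies in $\mathcal C$. By (a), a relabelled subsequence converges uniformly to a path $W$ with $J(W,q)\le L$. The path $W$ is continuous, so the interpolations converge to it as well. Thus $W\in\mathcal C$. By \textbf{(H2)}, $\delta_\square(W_0,W^0)=0$, so $I(W)\le L$. This is a contradiction. The claim and \eqref{union} prove the upper bound.

\medskip\noindent\textbf{Lower bound.} Let $(U,q)$ be admissible with finite cost, with $U\in\mathcal O$ and $\delta_\square(U_0,W^0)=0$. We must show that the lower limit in (b) is at least $-J(U,q)$. If \textbf{(H3)} holds with $U_0$ in place of $W^0$, this follows from Proposition \ref{dens} and (b). In cases (i) and (ii) there is nothing more to check.

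In case (iii), take $\alpha,\beta$ as in (G3), with $U_0^\alpha=(W^0)^\beta$, and compose every spatial variable of $(U,q)$ with $\alpha$. The new pair is admissible and has the same cost. Its initial value $(W^0)^\beta$ satisfies (iii).

It remains to see that $\delta_T(U^\alpha,U)=0$. The path $U$ is approximated in $C([0,T];L^1)$ by paths $U_\cP$. On such a path, $\alpha$ acts like any relabelling that maps $\alpha^{-1}(S)$ onto $S$ for each $S\in\cP$. This proves the assertion and the lower bound.
\end{proof}

\subsection{Proof of (a) in Condition \ref{C}}\label{S51}

\noindent\textbf{Step 1. The entropy estimate.} Let $N\in\mathbb N$, and let $E\subset(0,T]\times[0,1]^k$ be such that the family $h_m=N1_E$ belongs to $\cH_{r,n_j}$. Since $\lambda_m\le\Lambda$,
\begin{equation}\label{ent}
\sum_mQ^j_m(E)\le\frac{J^{[r]}(W^j,Q^j)+e^N\Lambda|\cM|\,|E|}{N}.
\end{equation}
This takes the place of the inequality $ab\le e^{\sigma a}+(b\log b-b+1)/\sigma$ used in \cite{WZ}.

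Take $E=\Delta\times[0,1]^k$, where $\Delta$ is a dyadic interval of level $\ell$. With $\ell=0$, we see that the total masses of the $Q^j$ are bounded for large $j$. By \eqref{bal},
\[
\|W^j_t-W^j_s\|_1\le K\sum_mQ^j_m\big((s,t]\times[0,1]^k\big).
\]
Letting $j$, then $\ell$, then $N$ tend to infinity in \eqref{ent}, we obtain
\begin{equation}\label{equi}
\lim_{\ell\to\infty}\limsup_{j\to\infty}\ \max_\Delta\ \sup_{s,t\in\overline\Delta}\|W^j_t-W^j_s\|_1=0 .
\end{equation}

\medskip\noindent\textbf{Step 2. Time discretization.} For each $j$ we construct nested $\cA_{n_j}$-measurable partitions $\cP^j_\ell$, $\ell\ge1$, starting from the trivial one. First intersect $\cP^j_{\ell-1}$ with a partition into $2^\ell$ sets of measure at most $2^{-\ell}+1/n_j$. Then apply Lemma \ref{reg} to the $2^\ell+1$ graphons frozen at the grid times. This gives
\begin{equation}\label{frozen}
\cut{W^j_t-(W^j_t)_{\cP^j_\ell}}\le1/\ell\qquad\text{for all grid times $t$ of level $\ell$}.
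\end{equation}
Allowing empty parts, we may assume that each part of $\cP^j_{\ell-1}$ splits into exactly $s_\ell$ parts, with $s_\ell$ independent of $j$. The parts are then indexed by words that do not depend on $j$.

Choose $\tau_j$ so that, after relabelling, the parts of $\cP^j_\ell$ are consecutive intervals in lexicographic order for every $\ell\le j$. We relabel $W^j$, $Q^j$ and the test functions accordingly and keep the notation. The values of $J^{[r]}$ do not change.

A \emph{box} of level $\ell$ is a product of a dyadic interval of level $\ell$ and $k$ parts of level $\ell$. Pass to a diagonal subsequence along which the following quantities converge, for all levels:
\begin{itemize}
\item the endpoints of all parts;
\item the integrals of $W^j_t$ over products of two parts, for all grid times $t$;
\item the masses that the $Q^j_m$ give to the boxes.
\end{itemize}
The limiting endpoints define nested interval partitions $\cP_\ell$ of mesh at most $2^{-\ell}$. They generate the Borel sets.

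\medskip\noindent\textbf{Step 3. The limiting flux.} By \eqref{ent}, a box whose volume tends to zero has limiting mass at most $L/N$ for every $N$, hence zero. So there are functions $q^\ell_m$, constant on the limiting boxes of level $\ell$, whose integrals over these boxes are the limiting masses. They form a martingale in $\ell$.

Let $h$ be constant on the limiting boxes of level $\ell$, with dyadic rational values. Let $h^j$ take the same values on the corresponding boxes built from $\cP^j_\ell$, with value $0$ on boxes that degenerate in the limit. The $h^j$ are uniformly bounded and converge to $h$ in $L^1$. They belong to the relabelled class $\cH_{r,n_j}$ for an $r$ that does not depend on $j$. Therefore
\begin{equation}\label{test}
\limsup_j\mathcal J_{h^j}(W^j,Q^j)\le L,\qquad \int h^j_m\,dQ^j_m\to\iint h_mq^\ell_m .
\end{equation}
For $h\ge0$ this gives
\[
\sum_m\iint\big(h_mq^\ell_m-\Lambda(e^{h_m}-1)\big)\le L ,
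\]
and by continuity the values of $h$ need not be dyadic. The choice $h_m=\log^+(q^\ell_m/\Lambda)$ yields
\[
\sum_m\iint_{\{q^\ell_m>\Lambda\}}\Psi(q^\ell_m,\Lambda)\le L .
\]
Thus the martingale is uniformly integrable. It converges in $L^1$ to some $q\ge0$, whose averages over the boxes of level $\ell$ are $q^\ell$.

\medskip\noindent\textbf{Step 4. The limiting path.} Fix a grid time $t$. As $j\to\infty$, the graphons $(W^j_t)_{\cP^j_\ell}$ converge in $L^1$ to a $\cP_\ell$-step graphon $W_{t,\ell}$. The $W_{t,\ell}$ form a bounded martingale, so they converge in $L^1$ to some $W_t\in\cW$ with $(W_t)_{\cP_\ell}=W_{t,\ell}$. By \eqref{frozen}, for all large $\ell$,
\[
\limsup_j\cut{W^j_t-W_t}\le1/\ell+\|W_{t,\ell}-W_t\|_1 .
\]
Hence $\cut{W^j_t-W_t}\to0$.

Let $f$ be the indicator of a product of two parts of $\cP^j_\ell$. Then $D_mf$ is constant on boxes, so we may pass to the limit in \eqref{bal}. The partitions $\cP_\ell$ generate the Borel sets, and we obtain \eqref{skel} at all grid times.

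Use \eqref{skel} to define $W_t$ at the remaining times. The path is continuous in $L^1$, so it stays in $\cW$, and $(W,q)$ is admissible. Convergence at the grid times and \eqref{equi} give
\[
\sup_{t\le T}\cut{W^j_t-W_t}\to0 .
\]

\medskip\noindent\textbf{Step 5. The cost.} Take $h$ and $h^j$ as in Step 3. For each $t$,
\[
(e^{h^j_m}-1)c_m(W^j_t)\to(e^{h_m}-1)c_m(W_t)\quad\text{in }L^1 .
\]
By Lemma \ref{count}, dominated convergence in $t$ and \eqref{test}, we get $\mathcal J_h(W,q\,dt\,dx)\le L$.

Every bounded measurable $h$ is an a.e.\ limit of uniformly bounded functions of this kind, so the inequality holds for all such $h$. Take $h_m$ to be $\log(q_m/\lambda_m(W))$ truncated to $[-N,N]$, with $h_m=0$ where $q_m=\lambda_m(W)=0$. The integrand $q_mh_m-(e^{h_m}-1)\lambda_m(W)$ is nonnegative and increases to $\Psi(q_m,\lambda_m(W))$ as $N\to\infty$. Monotone convergence gives $J(W,q)\le L$. \qed

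\subsection{Proof of (b) in Condition \ref{C}}\label{S52}

Renumbering the vertices preserves \textbf{(H1)} and the class of $\widehat W^n$ in $\mathcal X_T$. By (G2), we may therefore assume that $\cut{W^n_0-U_0}\to0$.

Put $\varphi^n(t,x)=\varphi(t,\bi/n)$ for $x\in C_\bi$. Then $\varphi^n\to\varphi$ in $L^1$. Moreover, $\varphi^n(t,\cdot)$ is constant on the products of $k$ parts of a partition with at most $r$ parts, where $r$ does not depend on $n$. Let $\widetilde\PP_n$ be the law of the marked process in which the factor $c^n_m(G,\bi)$ in \eqref{gen} is replaced by $\varphi_m(t,\bi/n)$.

\medskip\noindent\textbf{Step 1. The law of large numbers under $\widetilde\PP_n$.} Let $\chi_n$ be the indicator of the union of the cells $C_\bi$ with distinct vertices, and set
\[
M^n_t=W^n_t-W^n_0-\int_0^t\cD\big(\chi_n\varphi^n_sp(W^n_s)\big)ds .
\]
For $S,S'\in\cA_n$, the process $\langle M^n,1_{S\times S'}\rangle$ is a $\widetilde\PP_n$-martingale. Its jumps have size at most $Kn^{-2}$, and their total intensity is at most $Cn^2$. Apply Doob's inequality to $\exp(\pm\theta n^2\langle M^n,1_{S\times S'}\rangle)$ with $\theta>0$ small. For every $\varepsilon>0$ we obtain $c_\varepsilon>0$ such that
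\[
\widetilde\PP_n\Big(\sup_{t\le T}|\langle M^n_t,1_{S\times S'}\rangle|>\varepsilon\Big)\le2e^{-c_\varepsilon n^2}.
\]
The kernel $M^n_t$ is constant on products of cells, so its cut norm is attained on one of the $4^n$ sets $S\times S'$. Hence $\sup_t\cut{M^n_t}\to0$ in probability.

For Borel $S,S'$ and graphons $W,W'$, the quantity $\langle\cD(\varphi^n_s(p(W)-p(W'))),1_{S\times S'}\rangle$ is a linear combination of at most $K|\cM|r^k$ integrals of the form \eqref{cl}. The coefficients are bounded by $\|\varphi\|_\infty$. Therefore
\[
\big\|\cD\big(\varphi^n_s(p(W)-p(W'))\big)\big\|_\square\le C\cut{W-W'},
\]
with $C$ independent of $n$. Replacing $\chi_n$ by $1$ and $\varphi^n$ by $\varphi$ produces errors that vanish in $L^1$. Subtracting the equation of $U$, we find
\[
\cut{W^n_t-U_t}\le o(1)+\sup_{s\le T}\cut{M^n_s}+C\int_0^t\cut{W^n_s-U_s}\,ds .
\]
By Gronwall's lemma, $\sup_t\cut{W^n_t-U_t}\to0$ in $\widetilde\PP_n$-probability. Since $U$ is continuous, $\widetilde\PP_n(\widehat W^n\in\mathcal O)\to1$.

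\medskip\noindent\textbf{Step 2. The relative entropy.} The two laws have the same eligible jumps, and the ratios of their intensities are bounded above and below. By Girsanov's formula for point processes and \textbf{(H1)}, the relative entropy $R$ satisfies
\[
n^{-2}R(\widetilde\PP_n\|\PP)=\widetilde{\mathbb E}_n\sum_m\iint p_m(W^n_t,x)\,\Psi\big(\varphi^n_m(t,x),c_m(W^n_t,x)\big)\,dx\,dt+o(1).
\]
The integrand is bounded. By Step 1, Lemma \ref{count} and \eqref{costphi}, the right-hand side converges to $J(U,\varphi p(U))$. Finally, every event $E$ satisfies the entropy inequality
\[
\widetilde\PP_n(E)\log\frac1{\PP(E)}\le R(\widetilde\PP_n\|\PP)+\log2 .
\]
Taking $E=\{\widehat W^n\in\mathcal O\}$ proves (b). \qed

\section{Random greedy removal---Proof of Theorem \ref{T2}}\label{S6}

Hypotheses \textbf{(H1)} and \textbf{(H3)}(ii) hold. By Theorem \ref{T1} and the contraction principle, $W^n_T$ satisfies the LDP on $\widetilde\cW$ with rate function $I_T$.

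Fix $\varepsilon>0$. The graph removal lemma (see \cite{CF}) provides $\theta>0$ with the following property. Every $n$-vertex graph with at most $\theta n^k$ labelled copies of $F$ has a set of at most $\varepsilon n^2$ edges that meets all copies of $F$. If $G^n_T$ is such a graph, each later step deletes one of these edges. At most $\varepsilon n^2$ steps remain, and so
\[
\|W^{G^n_\infty}-W^n_T\|_1\le K\varepsilon .
\]

If instead $G^n_T$ has more than $\theta n^k$ labelled copies, then the total jump rate $\zeta_t$ exceeds $\theta n^2$ throughout $[0,T]$. The number $N_T$ of jumps is at most $n^2/2$, and $\exp(-N_T+(1-e^{-1})\int_0^T\zeta_t\,dt)$ has mean one. Consequently,
\[
\PP\big(\delta_\square(W^{G^n_\infty},W^n_T)>K\varepsilon\big)\le\exp\Big(n^2\big(\tfrac12-(1-e^{-1})\theta T\big)\Big).
\]
Thus the $W^n_T$ are exponentially good approximations of $W^{G^n_\infty}$ as $T\to\infty$. By \cite[Theorem 4.2.16(a)]{DZ}, the latter satisfies the lower bound for open sets and the upper bound for compact sets, with rate function $I_\infty$. By (G1) this is the full LDP, and $I_\infty$ is good.

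Now let $F=K_3$ and $G^n_0=K_n$. The map $V\mapsto\int V$ is continuous, and $\int W^G=2|E(G)|/n^2$. So the upper and lower limits of
\[
n^{-2}\log\PP\big(|E(G^n_\infty)|\ge\gamma n^2/2\big)
\]
lie between $-\kappa(\gamma+)$ and $-\kappa(\gamma)$. It remains to prove that $0<\kappa(\gamma)<\infty$ for $0<\gamma\le1/2$.

\medskip\noindent\textbf{Positivity.} A pair of zero cost has $q=p(W)$. By Proposition \ref{wp}, the only such path starting from $1$ is $W_t\equiv(1+12t)^{-1/2}$, which solves $w'=-6w^3$. Choose $T$ with $(1+12T)^{-1/2}<\gamma/2$. Since $I$ is good,
\[
b:=\inf\Big\{I(W):\int W_T\ge\gamma/2\Big\}>0 .
\]
As $G^n_\infty\subset G^n_T$, the lower bound for the terminal graph and the upper bound at time $T$ give
\[
-\kappa(\gamma)\le\liminf_nn^{-2}\log\PP\Big(\int W^{G^n_\infty}>\frac\gamma2\Big)\le\limsup_nn^{-2}\log\PP\Big(\int W^n_T\ge\frac\gamma2\Big)\le-b .
\]

\medskip\noindent\textbf{Finiteness.} Split $[0,1]$ into two halves. Let $q(t,x)=1$ if $t\le1/3$ and $x_1,x_2,x_3$ lie in the same half, and let $q=0$ otherwise. For $t\le1/3$, the resulting path equals $1$ across the halves and $1-3t$ inside them. Its cost on $[0,1/3]$ is finite, because $\log(1-3t)$ is integrable there.

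From time $1/3$ on, the path is the complete balanced bipartite graphon $V$. Since $p(V)=0$ a.e., no further cost accrues. Hence $I_T(V)$ is bounded uniformly in $T\ge1$, and $I_\infty(V)<\infty$. As $\int V=1/2$, this completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{APST} S. Athreya, S. Pal, R. Somani, R. Tripathi, Path convergence of Markov chains on large graphs, arXiv preprint, 2023.
\bibitem{BBS} S. Bhamidi, G. Bresler, A. Sly, Mixing time of exponential random graphs, Ann. Appl. Probab. 21 (2011).
\bibitem{BBR} S. Bhamidi, A. Budhiraja, S. Ray, Large deviations for Markovian graphon processes and associated dynamical systems on networks, arXiv preprint, 2025.
\bibitem{BFL} T. Bohman, A. Frieze, E. Lubetzky, Random triangle removal, Adv. Math. 280 (2015).
\bibitem{BHM} P. Braunsteins, F. den Hollander, M. Mandjes, A sample-path large deviation principle for dynamic Erd\H os--R\'enyi random graphs, Ann. Appl. Probab. 33 (2023).
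\bibitem{BHM2} P. Braunsteins, F. den Hollander, M. Mandjes, Graphon-valued processes with vertex-level fluctuations, arXiv preprint, 2022.
\bibitem{CD} S. Chatterjee, P. Diaconis, Estimating and understanding exponential random graph models, Ann. Statist. 41 (2013).
\bibitem{CV} S. Chatterjee, S. R. S. Varadhan, The large deviation principle for the Erd\H os--R\'enyi random graph, European J. Combin. 32 (2011).
\bibitem{CM} I. Chueshov, A. Millet, Stochastic 2D hydrodynamical type systems: well posedness and large deviations, Appl. Math. Optim. 61 (2010).
\bibitem{CF} D. Conlon, J. Fox, Graph removal lemmas, in: Surveys in Combinatorics 2013, Cambridge Univ. Press.
\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.
\bibitem{DS} S. Dhara, S. Sen, Large deviation for uniform graphs with given degrees, Ann. Appl. Probab. 32 (2022).
\bibitem{DRW} P. Dupuis, K. Ramanan, W. Wu, Large deviation principle for finite-state mean field interacting particle systems, arXiv preprint, 2016.
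\bibitem{FK} A. Frieze, R. Kannan, Quick approximation to matrices and applications, Combinatorica 19 (1999).
\bibitem{GHSS} F. Garbe, J. Hladk\'y, M. \v Sileikis, F. Skerman, From flip processes to dynamical systems on graphons, Ann. Inst. H. Poincar\'e Probab. Statist. 60 (2024).
\bibitem{JK} F. Joos, M. K\"uhn, The hypergraph removal process, arXiv preprint, 2024.
\bibitem{L} L. Lov\'asz, Large Networks and Graph Limits, Amer. Math. Soc., 2012.
\bibitem{LS} L. Lov\'asz, B. Szegedy, Szemer\'edi's lemma for the analyst, Geom. Funct. Anal. 17 (2007).
\bibitem{PR} R. I. A. Patterson, D. R. M. Renger, Large deviations of jump process fluxes, Math. Phys. Anal. Geom. 22 (2019).
\bibitem{WZ} W. Wu, J. Zhai, Large deviations for stochastic generalized porous media equations driven by L\'evy noise, arXiv preprint, 2022.
\end{thebibliography}

\end{document}
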